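\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Rm}{\mathcal R}
\newcommand{\tSm}{\widetilde{\mathcal S}}
\newcommand{\tRm}{\widetilde{\mathcal R}}

\title[On the degree of Skabelund's ray class field covers]
      {On the Degree of Skabelund's Ray Class Field Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Suzuki or the Ree curve over $\F_q$. Skabelund defined
two maximal covers of $X$, one by a Kummer equation and one as a ray
class field, and asked whether they are equal. Tafazolian recently
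showed that they are, by lifting automorphisms of $X$ to the ray class
field and finding a Kummer normal form for it. We give a short proof
that needs neither step and treats both curves at once. A function
supplied by the maximality of the ray class field curve descends to
$X/\F_q$, because it is determined by its behaviour at three totally
ramified points. Counting rational points in its fibres bounds the
degree of the ray class field cover by $q+1$, which is less than twice
the degree of the Kummer cover.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, curves are smooth, projective and geometrically
irreducible. For a curve $Y$ over $\F_{R^2}$, the Hasse--Weil bound can
be written as
\begin{equation}\label{eq:HW}
       \#Y(\F_{R^2})\le (R+1)^2+R\bigl(2g(Y)-2\bigr),
\end{equation}
and $Y$ is called maximal over $\F_{R^2}$ when equality holds. The
Hermitian, Suzuki and Ree curves are each maximal over a suitable
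field \cite{HKT}, and Lauter \cite{Lauter} realized all three as ray
class field covers of the line.

Write $\Sm_q$ for the Suzuki curve and $\Rm_q$ for the Ree curve. Their
characteristics are $p=2$ and $p=3$, and in both cases we set
\[
       q_0=p^s\quad(s\ge1),\qquad q=pq_0^2,\qquad
       d=2p,\qquad m=q-pq_0+1.
\]
In analogy with the Giulietti--Korchm\'aros cover of the Hermitian
curve \cite{GK}, Skabelund \cite{Skabelund} showed that the equation
$t^m=x^q-x$ defines covers $\tSm_q$ and $\tRm_q$ that are maximal over
$\F_{q^d}$. He also introduced $\Sm_{\rm rcf}$ and $\Rm_{\rm rcf}$, the
largest tame abelian covers over $\F_{q^d}$ that are unramified away
from the $\F_q$-rational points and split over all points of degree
$d$. These dominate $\tSm_q$ and $\tRm_q$. He checked by computer that
they are no larger for several small $q$, and left the general case as
a problem. It was solved by Tafazolian.

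\begin{theorem}[{\cite[Thm.~1.1]{Tafazolian}}]\label{thm:main}
For every $s\ge1$,
\begin{align*}
   \Sm_{\rm rcf}&=\tSm_q\quad\text{over }\F_{q^4},
        \qquad q=2^{2s+1},\\
   \Rm_{\rm rcf}&=\tRm_q\quad\text{over }\F_{q^6},
        \qquad q=3^{2s+1}.
\end{align*}
\end{theorem}

Our purpose is to give a simpler proof. Let $X$ be either base curve,
let $N=\#X(\F_q)$, and let $n$ be the degree of $X_{\rm rcf}\to X$. The
proof in \cite{Tafazolian} produces a function on $X$ with divisor
\[
       \frac Nn\,(P_0-P_\infty),\qquad P_0,P_\infty\in X(\F_q),
\]
and observes that its degree cannot be small, since $X$ has many
rational points. We keep this plan. Most of the work in
\cite{Tafazolian} goes into finding the function. A doubly transitive
group of automorphisms is lifted to $X_{\rm rcf}$, and the Galois group
is shown to be central among the lifts. The Schur--Zassenhaus theorem
and Kummer theory then lead to an equation $v^n=\lambda(x^q-x)$, to
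which an involution of $X$ is applied.

All of this can be replaced by the following observation. The curve
$X_{\rm rcf}$ is maximal, and has a single point $P'$ above each
$P\in X(\F_q)$. By a classical property of maximal curves
\cite{RS,FGT}, the divisor $N(P_0'-P_\infty')$ is that of a function
$h$. Prescribing the value $1$ at a third such point makes $h$ unique.
It is therefore Galois invariant, and is a function of degree $N/n$ on
$X$, defined over $\F_q$. Hence $N\le(q+1)N/n$, that is,
\[
       n\le q+1.
\]
As $m\mid n$ and $q+1<2m$, the theorem follows. No automorphism of $X$,
equation for $X_{\rm rcf}$, or Weierstrass semigroup is involved.

The maximality and total ramification of $X_{\rm rcf}$ are due to
Skabelund \cite[Thm.~5.2 and its proof]{Skabelund}; we include a
shortened form of his count. For maximal Kummer covers of the line,
related divisibility conditions on the degree appear in \cite{GT,TT},
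and the same property of maximal curves is applied at totally ramified
points in \cite[Sec.~4]{ABQ}. Ma and Wang \cite{MW} study the more
demanding question of when a maximal curve has no proper maximal cover
at all, which we do not address. What is added here is the descent of
$h$ to $X/\F_q$ and the resulting bound on $n$. No result of
\cite{Tafazolian} is used. As in that paper, the fact that
$X_{\rm rcf}$ dominates the Kummer cover is quoted from
\cite{Skabelund}.

Section~\ref{sec:prelim} fixes notation and states the results we
quote. Section~\ref{sec:ramification} contains the point count and
Section~\ref{sec:descent} the descent. The theorem is deduced in
Section~\ref{sec:proof}, and Section~\ref{sec:remark} notes what else
the argument gives.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Suzuki and Ree curves}

With $p\in\{2,3\}$ and $q_0,q,d,m$ as above, put
\[
       R=q^p,\qquad Q=R^2=q^d,\qquad N=R+1.
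\]
The curve $X/\F_q$ is the union of the smooth affine curve
\begin{equation}\label{eq:X}
       y_i^q-y_i=x^{iq_0}(x^q-x),\qquad 1\le i\le p-1,
\end{equation}
and one $\F_q$-rational point at infinity. Thus $\#X(\F_q)=N$. It is
well known that $X$ is maximal over $\F_Q$; see
\cite[Sec.~2]{Skabelund}. Let
\[
       \Sigma=X(\F_Q)\setminus X(\F_q),\qquad S=\#\Sigma .
\]
Since $N^2-N=RN$, equality in \eqref{eq:HW} gives
\begin{equation}\label{eq:S}
       S=R\bigl(2g(X)-2+N\bigr)>0.
\end{equation}

The next fact, which is also well known, identifies $\Sigma$ with
Skabelund's splitting set. The proof is a condensed version of the
computation in \cite[Lemma~2.1]{Tafazolian}.

\begin{lemma}\label{lem:Sigma}
The set $\Sigma$ consists of the points of degree $d$ over $\F_q$.
\end{lemma}

\begin{proof}
We must rule out points of degree $e\in\{2,p\}$. Such a point is
affine, and its coordinate $x$ is not in $\F_q$, for otherwise
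\eqref{eq:X} would put every $y_i$ in $\F_q$. As $e$ is prime,
$x^{q_0}$ generates $\F_{q^e}$ over $\F_q$. As $e\le p$, the powers
$x^{iq_0}$ with $0\le i\le p-1$ span $\F_{q^e}$. Equation \eqref{eq:X}
also holds for $i=0$ with $y_0=x$, so
\[
       \Tr_{\F_{q^e}/\F_q}\bigl(x^{iq_0}(x^q-x)\bigr)=0
       \qquad(0\le i\le p-1).
\]
The trace form is nondegenerate, so $x^q=x$, contrary to
$x\notin\F_q$.
\end{proof}

\subsection{The two covers}

Let $K=\F_Q(X)$. The function field $L$ of $X_{\rm rcf}$ is the largest
abelian extension of $K$ whose conductor divides
$\sum_{P\in X(\F_q)}P$ and in which every point of $\Sigma$ splits
completely. The condition on the conductor says that $L/K$ is tame and
unramified outside $X(\F_q)$. Because $\Sigma$ is a nonempty set of
rational places, $L/K$ is finite and $L$ has constant field $\F_Q$. We
write
\[
       Y=X_{\rm rcf},\qquad n=[L:K].
\]

The function field of $\tSm_q$ or $\tRm_q$ over $\F_Q$ is $K(t)$, where
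$t^m=x^q-x$. Skabelund proved
\cite[Thms.~3.1 and~4.1, Lemma~5.1 and the paragraph after
it]{Skabelund} that
\begin{equation}\label{eq:inclusion}
       [K(t):K]=m\qquad\text{and}\qquad K(t)\subseteq L.
\end{equation}
Theorem~\ref{thm:main} asserts the reverse inclusion.

\subsection{A linear equivalence on maximal curves}

\begin{lemma}[{\cite{RS}, \cite[Cor.~1.2]{FGT}}]\label{lem:RS}
If a curve $C$ is maximal over $\F_{R^2}$ and $P,P'\in C(\F_{R^2})$,
then $(R+1)(P-P')$ is the divisor of a function in $\F_{R^2}(C)$.
\end{lemma}

We recall the reason. The Frobenius endomorphism of the Jacobian is
semisimple, and maximality means that all its eigenvalues are $-R$. It
is therefore multiplication by $-R$. It also fixes the class of $P-P'$,
so this class is killed by $R+1$.

\section{The ray extension and its ramification}
\label{sec:ramification}

\begin{proposition}[Skabelund]\label{prop:ramification}
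The curve $Y$ is maximal over $\F_Q$, and every point of $X(\F_q)$ is
totally ramified in $Y$.
\end{proposition}

\begin{proof}
For $P\in X(\F_q)$, let $b_P$ be the number of geometric points of $Y$
above $P$, and $c_P$ the number of these that are $\F_Q$-rational. The
tame Riemann--Hurwitz formula reads
\[
       2g(Y)-2=n\bigl(2g(X)-2+N\bigr)-\sum_P b_P .
\]
Since $\Sigma$ splits completely, \eqref{eq:HW} and \eqref{eq:S} give
\begin{equation}\label{eq:count}
       nS+\sum_P c_P=\#Y(\F_Q)\le N^2+nS-R\sum_P b_P ,
\end{equation}
or equivalently
\[
       \sum_{P\in X(\F_q)}(Rb_P+c_P)\le N^2 .
\]
This sum has $N$ terms. If $b_P=1$, the point above $P$ is rational and
the term equals $R+1=N$. If $b_P\ge2$, the term is at least $2R>N$.
Hence every $b_P$ is $1$, and equality holds in the Hasse--Weil bound
\eqref{eq:count}.
\end{proof}

\section{Three rational points and the degree bound}
\label{sec:descent}

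\begin{proposition}\label{prop:bound}
The field $\F_q(X)$ contains a function of degree $N/n$, and
consequently $n\le q+1$.
\end{proposition}

\begin{proof}
Take any three distinct points $P_0,P_1,P_\infty\in X(\F_q)$. By
Proposition~\ref{prop:ramification}, the curve $Y$ is maximal and has
exactly one point $P_i'$ above $P_i$, necessarily $\F_Q$-rational. By
Lemma~\ref{lem:RS}, after scaling by a constant, there is $h\in L$ with
\begin{equation}\label{eq:hY}
       \Div_Y(h)=N(P_0'-P_\infty'),\qquad h(P_1')=1.
\end{equation}
These conditions determine $h$, since two functions with the same
divisor have constant ratio. Each $\sigma\in\Gal(L/K)$ fixes the three
points $P_i'$, so $\sigma(h)$ satisfies \eqref{eq:hY} as well. Thus
$\sigma(h)=h$ for all $\sigma$, and $h\in K$.

The ramification index at $P_i'$ is $n$, so on $X$ the conditions
become
\[
       \Div_X(h)=\frac Nn\,(P_0-P_\infty),\qquad h(P_1)=1.
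\]
The group $\Gal(K/\F_q(X))\cong\Gal(\F_Q/\F_q)$ fixes the three points
$P_i$ and the value $1$. By uniqueness again it fixes $h$, and so
$h\in\F_q(X)$.

The morphism $h\colon X\to\PP^1$ has degree $N/n$, and it maps the $N$
points of $X(\F_q)$ into the $q+1$ points of $\PP^1(\F_q)$. Therefore
$N\le(q+1)N/n$, which is the stated bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q=pq_0^2$ and $q_0\ge2$,
\[
       2m-(q+1)=pq_0(q_0-2)+1>0.
\]
By \eqref{eq:inclusion} and Proposition~\ref{prop:bound},
\[
       [L:K(t)]=\frac nm\le\frac{q+1}{m}<2.
\]
Hence $L=K(t)$. For $p=2$ this says $\Sm_{\rm rcf}=\tSm_q$, and for
$p=3$ it says $\Rm_{\rm rcf}=\tRm_q$.
\end{proof}

\section{A remark on other tame covers}\label{sec:remark}

Sections~\ref{sec:ramification} and~\ref{sec:descent} use neither the
equations of $X$ nor the commutativity of $\Gal(L/K)$. They therefore
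prove the following.

\begin{proposition}\label{prop:general}
Let $\F_q\subseteq\F_{R^2}$, and let $X/\F_q$ be any curve that is
maximal over $\F_{R^2}$ and has $\#X(\F_q)=R+1$. Let $M$ be a finite
tame Galois extension of $\F_{R^2}(X)$ that is unramified outside
$X(\F_q)$ and completely split over $X(\F_{R^2})\setminus X(\F_q)$.
Then $[M:\F_{R^2}(X)]$ divides $R+1$ and is at most $q+1$.
\end{proposition}

For the Suzuki and Ree curves, applying this to $M(t)$ gives
$M\subseteq K(t)$. So Theorem~\ref{thm:main} remains true if
``abelian'' is replaced by ``Galois'' in the definition of $L$.

The proposition also applies to the Hermitian curve over $\F_q$, where
$q=q_0^2$ and $R=q_0^3$. Its Giulietti--Korchm\'aros cover has degree
$q-q_0+1>(q+1)/2$ and is dominated by the ray class field cover, so the
two are equal. This recovers \cite[Cor.~5.5]{Skabelund}.

Skabelund's proof in the Hermitian case rests on deciding which of the
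quotients $u^r=x^q-x$ are maximal. In the Suzuki and Ree cases some of
these are maximal with $r$ a proper multiple of $m$, as noted in
\cite{Skabelund} and \cite[Sec.~6]{Tafazolian}. This obstacle does not
arise above, because Lemma~\ref{lem:RS} is applied to $X_{\rm rcf}$
itself.

\begin{thebibliography}{99}

\bibitem{ABQ}
M.~Abd\'on, H.~Borges and L.~Quoos,
\emph{Weierstrass points on Kummer extensions},
arXiv:1308.2203.

\bibitem{FGT}
R.~Fuhrmann, A.~Garcia and F.~Torres,
\emph{On maximal curves},
J. Number Theory \textbf{67} (1997), 29--51.

\bibitem{GT}
A.~Garcia and S.~Tafazolian,
\emph{On additive polynomials and certain maximal curves},
J. Pure Appl. Algebra \textbf{212} (2008), 2513--2521.

\bibitem{GK}
M.~Giulietti and G.~Korchm\'aros,
\emph{A new family of maximal curves over a finite field},
Math. Ann. \textbf{343} (2009), 229--245.

\bibitem{HKT}
J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres,
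\emph{Algebraic Curves over a Finite Field},
Princeton University Press, 2008.

\bibitem{Lauter}
K.~Lauter,
\emph{Deligne--Lusztig curves as ray class fields},
Manuscripta Math. \textbf{98} (1999), 87--96.

\bibitem{MW}
L.~Ma and Y.~Wang,
\emph{New maximal elements among maximal curves},
preprint, 2026.

\bibitem{RS}
H.-G.~R\"uck and H.~Stichtenoth,
\emph{A characterization of Hermitian function fields over finite
fields},
J. Reine Angew. Math. \textbf{457} (1994), 185--188.

\bibitem{Skabelund}
D.~C.~Skabelund,
\emph{New maximal curves as ray class fields over Deligne--Lusztig
curves},
Proc. Amer. Math. Soc. \textbf{146} (2018), 525--540.

\bibitem{Tafazolian}
S.~Tafazolian,
\emph{On Skabelund's ray class field covers of the Suzuki and Ree
curves},
arXiv:2609.13092, 2026.

\bibitem{TT}
S.~Tafazolian and F.~Torres,
\emph{On the curve $y^n=x^m+x$ over finite fields},
J. Number Theory \textbf{145} (2014), 51--66.

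\end{thebibliography}

\end{document}
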